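# The optimal rate for estimating the mutation rate from DNA sequences in Beta-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the mutation rate can be estimated from $n$ DNA sequences whose unobserved genealogy is a Beta$(2-\alpha,\alpha)$-coalescent. For every $\alpha\in(1,\sqrt2)$, we construct an estimator that beats Watterson's by a power of $n$. We also prove that every estimator loses a power of $n$ against an observer who knows the tree. For $1.1984\ldots\le\alpha<\sqrt2$ the two bounds meet, and the optimal error is $n^{-r+o(1)}$ with $r=(\alpha^3-6\alpha+6)/(4-2\alpha)$.

## 1. Introduction

### 1.1. Motivations

Coalescents with multiple collisions [17, 18] describe genealogies in species where one parent can produce a sizeable part of the next generation. The Beta$(2-\alpha,\alpha)$-coalescents, $1<\alpha<2$, form the standard family of such models [5, 19]. They have been fitted to data from marine species [20].

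Delmas, Dhersin and Siri-Jégousse [9] began the study of the fluctuations of the length of these trees. Their purpose was to find the accuracy of the natural estimator of the mutation rate $\theta$, and Kersting [15] completed this programme. That estimator uses only the number of mutations, whereas the sequences also show which individuals share which mutations. We ask for the best accuracy that the whole data allow.

### 1.2. The coalescent tree and the data

Let $\gamma=\alpha-1$. The coalescent starts from $n$ lineages. When there are $N$ lineages, any given $j$ of them merge at rate
$$\lambda_{N,j}=\frac{\Gamma(j-\alpha)\Gamma(N-j+\alpha)}{\Gamma(N)\Gamma(2-\alpha)\Gamma(\alpha)},\qquad 2\le j\le N.$$
Mutations fall on the tree at rate $\theta$ per unit length, each at a new site. For $A\subsetneq\{1,\dots,n\}$, let $\xi_A$ be the number of mutations carried exactly by the individuals of $A$. The *data* are the family $(\xi_A)$. The parameter $\alpha$ is known, and $\theta$ lies in a fixed interval $[\theta_-,\theta_+]$ with $0<\theta_-<\theta_+$.

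The *optimal exponent* $r^*(\alpha)$ is the supremum of the numbers $\rho$ for which some functions $\hat\theta_n$ of the data satisfy
$$\sup_\theta\mathbb P_\theta\big(|\hat\theta_n-\theta|>n^{-\rho}\big)\longrightarrow0 .$$

### 1.3. Known results

Let $L_n$ be the length of the tree and $S_n=\sum_A\xi_A$.

**1.3.1. Kingman coalescent.** Watterson's estimator [21] is $S_n$ divided by a constant equivalent to $\mathbb E[L_n]$. Felsenstein [11] and Fu and Li [12] asked how much the genealogy would add. Asymptotically it adds nothing: Watterson's estimator attains the variance bound for a known tree [12].

**1.3.2. Beta-coalescent.** With $c_1=\alpha\gamma\Gamma(\alpha)/(2-\alpha)$, one has $L_n\sim c_1n^{2-\alpha}$ in probability [3]. After the partial result of [9], Kersting [15] proved that $S_n/(c_1n^{2-\alpha})-\theta$ has a non-degenerate limit law when it is multiplied by

- $n^{(\alpha-1)/\alpha}$, if $\alpha<\sqrt2$;
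- $n^{(2-\alpha)/2}$, if $\alpha\ge\sqrt2$.

In the second case $L_n-c_1n^{2-\alpha}=O_{\mathbb P}(n^{1-\alpha/2})$. If the tree is observed, the optimal exponent is $(2-\alpha)/2$ for all $\alpha$. The stable fluctuations that slow down Watterson's estimator below $\sqrt2$ also affect the site frequency spectrum [6].

**1.3.3. General coalescents and likelihoods.** Laws of large numbers for general $\Lambda$-coalescents are given in [1, 10]. The likelihood of the full data can be computed by recursions and Monte Carlo methods [4]. We know of no earlier result on the rate that these data permit for $\alpha<\sqrt2$.

### 1.4. Main result

For $\alpha\in(1,\sqrt2)$, set
$$r(\alpha)=\frac{\alpha^3-6\alpha+6}{2(2-\alpha)}=\frac{\alpha-1}{\alpha}+\frac{(2-\alpha^2)^2}{2\alpha(2-\alpha)}=\frac{2-\alpha}2-\frac{(\alpha-1)(2-\alpha^2)}{2(2-\alpha)}.$$
Let $\alpha_1=1.198\ldots$ be the root of $\alpha^4-2\alpha^2-6\alpha+8$ in $(1,\sqrt2)$. Then $r(\alpha)\le2(\alpha-1)/\alpha$ if and only if $\alpha\ge\alpha_1$.

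**Theorem 1.1.**

1. *If $\alpha_1\le\alpha<\sqrt2$, then $r^*(\alpha)=r(\alpha)$.*
2. *If $1<\alpha<\alpha_1$, then $2(\alpha-1)/\alpha\le r^*(\alpha)\le r(\alpha)$.*
3. *If $\sqrt2\le\alpha<2$, then $r^*(\alpha)=(2-\alpha)/2$.*

Part 3 follows easily from [15] and is included for completeness.

**Corollary 1.2.** *For every $\alpha\in(1,\sqrt2)$,*
$$\frac{\alpha-1}\alpha<r^*(\alpha)<\frac{2-\alpha}2 .$$
*Thus Watterson's estimator has the optimal exponent if and only if $\alpha\ge\sqrt2$. Not observing the tree costs a power of $n$ if and only if $\alpha<\sqrt2$.*

| $\alpha$ | 1.20 | 1.25 | 1.30 | 1.35 |
|---|---|---|---|---|
| Watterson's estimator | 0.167 | 0.200 | 0.231 | 0.259 |
| optimal, from the sequences | 0.330 | 0.302 | 0.284 | 0.277 |
| optimal, tree observed | 0.400 | 0.375 | 0.350 | 0.325 |

We do not determine $r^*(\alpha)$ for $\alpha<\alpha_1$, where our estimator doubles Watterson's exponent. We do not treat logarithmic factors or unknown $\alpha$.

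Here is the heuristic behind $r(\alpha)$. About $(n/m)^{1-\gamma}$ mutations have about $m$ carriers. Each of these clades holds about $mn^{-\gamma}$ private mutations. This count has a Poisson noise $(mn^{-\gamma})^{1/2}$, and a stable noise $m^{1/\alpha}n^{-\gamma}$ caused by large mergers. The most informative clades are those for which the two noises are equal, and they give the precision $n^{-r(\alpha)}$.

If $R$ is the fluctuating number of lineages, these clades measure an average of $\theta R^{-\gamma}$. The whole sample measures the same average of $\theta R^{1-\gamma}$. A linear combination of the two cancels the fluctuations of $R$ to first order. The second order leaves the error $n^{-2\gamma/\alpha}$.

We use several ideas from elsewhere. The link with a Galton–Watson process comes from [2, 5], and the factorization of the rates from [13]. Exponential weights are a known remedy for heavy tails [8]. Integration by parts in the sizes of jumps goes back to Bismut [7].

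### 1.5. Organization of the paper

Section 2 gives an exact branching representation of the tree. Section 3 defines the estimator and approximates the statistics on which it is based. Section 4 bounds its error. Section 5 bounds the sensitivity of the law of the data to $\theta$. Theorem 1.1 is proved in Section 6.

Until Section 6 we assume $\alpha<\sqrt2$, write $r=r(\alpha)$, and set
$$m=n^{\alpha\gamma/(1-\gamma)},\qquad M=(n/m)^{1-\gamma},\qquad\varepsilon=n^{-\gamma/\alpha}.$$
Then $n/m$ is a positive power of $n$, and
$$n^{2r}=Mm^{2\gamma/\alpha}=n^{1-2\gamma}m^\gamma,\qquad m^{(1-\gamma)/\alpha}=n^\gamma,\qquad m^{-1/\alpha}\le\varepsilon,\qquad 2\gamma/\alpha<1-\gamma. \tag{1.1}$$

We fix a small $\eta>0$. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $n$ and $\theta$. We write $X\preceq Y$, or $X=\tilde O(Y)$, if $|X|\lesssim n^{c\eta}Y$ with $c$ depending only on $\alpha$. An event is *overwhelming* if its probability is $1-O(n^{-q})$ for every $q$.

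## 2. A branching representation

For $k\ge1$ and $N\ge1$, let
$$\pi_k=\frac{\alpha\gamma\,\Gamma(k+1-\alpha)}{\Gamma(2-\alpha)(k+1)!}\asymp k^{-1-\alpha},\qquad g(N)=\frac{\alpha\gamma\Gamma(\alpha)\Gamma(N)}{\Gamma(N+\gamma)}\asymp N^{-\gamma}.$$
We have $\sum\pi_k=\gamma$, $\sum k\pi_k=1$ and $\sum\pi_k(z^{k+1}-z)=(1-z)^\alpha-(1-z)$.

Consider the Galton–Watson process in which each individual is replaced by $k+1$ individuals at rate $\pi_k$. Started from one individual, its size at time $s$ has mean $e^s$ and a law $(q_j(s))_j$ given by
$$1-\sum_jq_j(s)z^j=(1-z)e^s\big[1+(e^{\gamma s}-1)(1-z)^\gamma\big]^{-1/\gamma}.$$
This formula has four consequences.

- **(G1)** The size divided by $e^s$ converges to a positive limit with mean 1.
- **(G2)** $\sum_{i>j}q_i(s)\lesssim j^{-\alpha}$ for $s\le1$.
- **(G3)** $\sum_jq_j(s)z^j\lesssim(e^s(1-z))^{-\gamma}$ for $0\le z<1$.
- **(G4)** The map $s\mapsto(q_j(s))_j\in\ell^1$ is analytic near 0, since $(1-z)^\gamma$ has summable coefficients.

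Under $P_T$, this process runs on $[0,T]$ and starts from $k+1$ individuals with probability $\pi_k/\gamma$. Its size at time $\tau$ is $N(\tau)$. Given the forest, mutations fall on each lineage at rate $\theta g(N(\tau))$. The leaves are labelled at random. The *age* of time $\tau$ is $s=T-\tau$.

In the coalescent, replace the time $t$ by the age $s$ defined by $dt=g(R_s)\,ds$, where $R_s$ is the number of lineages. Let $T$ be the age of the root, and $Q_n$ the law of the tree and its mutations in this clock.

**Proposition 2.1.** *We have*
$$Q_n(\cdot)=\gamma n\frac{g(n)}{g(1)}\int_0^\infty e^{\gamma T}P_T\big(\cdot\,;N(T)=n\big)\,dT .$$

*Proof.* In the new clock, mutations have rate $\theta g(R_s)$ on each lineage, and $R$ jumps from $N$ to $N-k$ at rate
$$g(N)\binom N{k+1}\lambda_{N,k+1}=N\pi_k\frac{g(N)}{g(N-k)}. \tag{2.1}$$
These rates add up to $\gamma(N-1)$, as one sees by comparing coefficients in $(1-z)^{-\alpha}\sum\pi_kz^k$. By telescoping, a path $n=N_0>\dots>N_J=1$ with jumps $k_i$ has density
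$$n\frac{g(n)}{g(1)}\,e^{\gamma T}\;\pi_{k_J}\prod_{i=1}^{J-1}N_i\pi_{k_i}\;\exp\Big(-\gamma\int_0^TR_s\,ds\Big).$$
This is $\gamma ng(n)e^{\gamma T}/g(1)$ times the density of the reversed path under $P_T$. Given the path, the labelled ranked tree is uniform in both models. ∎

Define $x(s)$ by $R_s=ne^{-s}(1+x(s))$, and set $s_2=(1-2\alpha\eta/\gamma)\log n$. Let $\mathcal E$ be the event that $T\le(2/\gamma)\log n$ and
$$|x(s)|\le n^\eta\varepsilon e^{\gamma s/\alpha}\qquad\text{for all }s\le s_2 .$$
The right-hand side is at most $n^{-\eta}$.

**Lemma 2.2.** *$Q_n(\mathcal E)\to1$.*

*Proof.* The drift of $R-1$ is at most $-\gamma(R-1)$, so $Q_n(T>s)\le ne^{-\gamma s}$.

The ratio $g(N)/g(N-k)$ lies in $[1-k/N,1]$ and is $\lesssim(1-k/N)^\gamma$. By (2.1), the process $\ell=\log(1+x)$ has drift $O(R^{-\gamma})$. The $\alpha$-th powers of its jumps accumulate at mean rate $O(R^{-\gamma}\log n)$. Stop $\ell$ when $|\ell|>1$. The Burkholder–Davis–Gundy inequality gives
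$$\mathbb E\sup_{z\le s}|\ell(z)|^\alpha\lesssim(e^s/n)^\gamma\log n .$$
Apply Markov's inequality at each integer $s\le s_2+1$ and add the bounds. ∎

## 3. The estimator and a first approximation

### 3.1. Definition

A leaf $j$ is *flagged* if $\xi_{\{j\}}\ge1$. Let $B$ be the proportion of flagged leaves. For $b\in[0,1]$ and $t\ge0$, set
$$Z(b,t)=\sum_{|A|\ge2}\xi_A\Big(1-\prod_{j\in A}\big(1-b+t\mathbf 1_{\{j\text{ flagged}\}}\big)\Big).$$
This statistic is non-decreasing in $b$. A clade with a large recent merger has few flags for its size. Its product is then close to 0, so its influence is bounded.

For $\lambda\in[1,2]$, let
$$\beta=\lambda/m,\qquad\vartheta=n^{-\eta}m^{-1/\alpha},\qquad t=\lambda n^\gamma\vartheta,\qquad s_1=\log m-\eta\log n,\qquad a_0=\theta g(n).$$
By (1.1),
$$ta_0\asymp\vartheta,\qquad t^2a_0+\vartheta^\alpha=o(\beta),\qquad\beta=o(\vartheta).$$
Also, $t$ and $\vartheta\varepsilon/\beta$ are bounded by negative powers of $n$ that do not depend on $\eta$.

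A *profile* is a pair of functions $(p,\omega)$ of the age. The true profile, with $y_s=\theta g(R_s)$, and the reference profile with parameter $a>0$ are
$$p(s)=1-e^{-\int_0^sy},\quad\omega(s)=y_s(1+x(s));\qquad\qquad p^a(s)=1-e^{-a(e^{\gamma s}-1)/\gamma},\quad\omega^a(s)=ae^{\gamma s}.$$
Given the tree, a leaf whose external branch ends at age $s$ is flagged with probability $p(s)$.

For a profile, put $\phi(s)=p'(s)e^{-\alpha s}$. Let $u_b$ solve
$$u_b'=-e^{\gamma s}u_b^\alpha-t\phi,\qquad u_b(0)=b. \tag{3.1}$$
Let $\bar u(s)=(\beta^{-\gamma}+e^{\gamma s}-1)^{-1/\gamma}$, which is the solution for $t=0$ and $b=\beta$. Define $b_*$ by $u_{b_*}(s_1)=\bar u(s_1)$, and set
$$\mathcal Z(b)=\int_0^{s_2}\omega\,\big[u_b-\bar u-e^{-\alpha s}(b-\beta-tp)\big]\,ds .$$
A superscript $a$ refers to the reference profile. The function $\mathcal A(a)=\int_0^\infty\phi^a$ is increasing, with $\mathcal A(0)=0$ and $\mathcal A'(a)=1+O(a)$.

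Choose a large number $L=L(\alpha,\eta)$ of distinct points $\lambda\in[1,2]$. Choose weights $c_\lambda$ such that $\sum c_\lambda P(\lambda^\gamma)=P(0)$ for all polynomials $P$ of degree less than $L$. Set
$$\tilde a=\mathcal A^{-1}(B),\qquad\hat b_\lambda=\inf\big\{b\in[0,1]:Z(b,t)-Z(\beta,0)\ge n\mathcal Z^{\tilde a}(b_*^{\tilde a})\big\},$$
$$\Delta=\sum_\lambda c_\lambda\frac{\hat b_\lambda-b_*^{\tilde a}}t,\qquad\hat\theta_n=\frac{\tilde a+(1-\gamma)\Delta}{g(n)}. \tag{3.2}$$
Here $\beta$, $t$, $\mathcal Z^{\tilde a}$ and $b_*^{\tilde a}$ depend on $\lambda$. If any of these quantities is undefined, put $\hat\theta_n=1$.

### 3.2. Moments of the weight of a clade

Take a Galton–Watson tree of duration $s$ with one ancestor. Let $s_j\le s$ be the age at which the external branch of leaf $j$ ends. Let $U,U_j$ be uniform on $[0,1]$ and $S$ exponential with rate $\alpha$, all independent of each other and of the tree. For a function $f$, set $X=\sum_jf(s_j,U_j)$. Put $\kappa_s=\min(\beta e^s,1)$.

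**Lemma 3.1.** *Suppose that $\sup|f|\to0$ and that, uniformly in $s$,*
$$\beta/8\le\mathbb Ef(S\wedge s,U)\lesssim\beta+\vartheta e^{-s},\qquad\mathbb Ef(S\wedge s,U)^2=o(\beta).$$
*Then $u(s)=e^{-s}\mathbb E[1-e^{-X}]$ is positive and solves*
$$u(s)=\mathbb E\big[1-e^{-f(S\wedge s,U)}\big]-\int_0^se^{\gamma z}u(z)^\alpha dz. \tag{3.3}$$
*Moreover $\mathbb E|1-e^{-X}|^q\lesssim\kappa_s$ for each $q\ge2$.*

*Proof.* Let $\chi(s)=\mathbb E[1-e^{-f(s,U)}]$ and $w=e^su$. Equation (3.3) is equivalent to
$$w(s)=e^{-\gamma s}\chi(s)+\int_0^se^{-\gamma(s-z)}(\alpha w-w^\alpha)(z)\,dz,$$
which is the decomposition at the first branching.

We check that its solution stays positive. While it does, $u\lesssim\beta+\vartheta e^{-s}$, so the integral in (3.3) is $\lesssim\vartheta^\alpha+\beta^\alpha e^{\gamma s}$. Hence $u\ge\beta/16$ as long as $\beta e^s\le c$, for a small constant $c$. Afterwards $w$ stays bounded below, because $(w-e^{-\gamma s}\chi)'=w-w^\alpha+o(1)$.

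Thus $1-w$ is a solution of the branching equation with values in $[0,1]$. The expectation $\mathbb Ee^{-X}$ is the minimal non-negative solution. It therefore lies in $[0,1]$, and equals $1-w$ by uniqueness.

The assumptions also hold for $qf$ and $2qf$. Call the corresponding solutions $u_q$ and $u_{2q}$. Then
$$\mathbb E(1-e^{-qX})^2=e^s(2u_q-u_{2q})\le e^s\Big(\mathbb E(1-e^{-qf(S\wedge s,U)})^2+\int_0^se^{\gamma z}u_{2q}^\alpha\Big).$$
This is $\lesssim\beta e^s$ when $\beta e^s\le1$, and the left side never exceeds 2. Finally, $|1-z|^q\lesssim(1-z^q)^2$ for $z\ge0$. ∎

### 3.3. Approximation of the statistics

Let $J=\{b:|b-\beta-t\mathcal A(a_0)|\le\beta/4\}$.

**Proposition 3.2.** *With $Q_n$-probability tending to 1, for all $b\in J\cap n^{-2}\mathbb Z$,*
$$Z(b,t)-Z(\beta,0)=n\mathcal Z(b)+\tilde O(\sqrt M),\qquad B=\int_0^{s_2}\phi\,(1+x)\,ds+\tilde O(n^{-(1+\gamma)/2}).$$

*Proof.* We bound the errors, multiplied by $\mathbf 1_{\mathcal E}$, in every $L^q(P_T)$, uniformly in $T\le(2/\gamma)\log n$. For large $q$, Markov's inequality then absorbs the union over $b$ and the polynomial factor in Proposition 2.1. Lemma 2.2 concludes.

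Let $\bar R_s=\max(ne^{-s},1)$. On $\mathcal E$ we have $R_s\preceq\bar R_s$ and $y_s\preceq\bar R_s^{-\gamma}$. We shall use
$$\int_0^T\bar R_s^{-\gamma}(1+\bar R_s\kappa_s)^{1/2}ds\preceq\sqrt M,\qquad\int_0^T\bar R_s^{-\gamma}(1+\bar R_s\kappa_s)\,ds\preceq M. \tag{3.4}$$
Given the forest before age $s$, the $R_s$ subtrees issued from that age are independent and identically distributed. In the estimates at age $s$, we replace $\mathbf 1_{\mathcal E}$ by the indicator of the bound on $R_s$, which is measurable with respect to that part of the forest.

**Envelopes.** Put
$$p_0=p^{a_0},\qquad f=-\log(1-b+tp),\qquad f_0=-\log(1-b+tp_0),\qquad h(s)=n^{-\eta}\kappa_s .$$
On $\mathcal E$ we have $|f'-f_0'|\le\nu$, where
$$\nu(s)=Cn^\eta\varepsilon\vartheta e^{(\gamma+\gamma/\alpha)s}\quad(s\le s_2),\qquad\nu(s)=Ct\quad(s>s_2).$$
Since $\gamma+\gamma/\alpha<1$,
$$\int_0^T\frac\nu h\preceq\frac{\varepsilon\vartheta}\beta+\frac mn+t,\qquad\text{so that}\qquad\int_0^T\frac\nu h\to0. \tag{3.5}$$
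As $h$ is non-decreasing, it follows that $t|p-p_0|\le h$.

Lemma 3.1 applies to $f_0$, to $f_0-h$, to $f$ for each fixed $p$ with $t|p-p_0|\le h$, and to
$$f^\pm(s,U)=-\log\big(1-b+t\mathbf 1_{\{U\le p_0(s)\pm h(s)/t\}}\big).$$
Indeed, in each case the mean at $S\wedge s$ is $b-t\int_0^s\phi^{a_0}+o(\beta)$, and the second moment is $o(\beta)$.

Let leaf $j$ be flagged when $U_j\le p(s_j)$. For a lineage $v$ at age $s$, with $|v|\ge2$ descendants, let $W_v$ be the product appearing in $Z(b,t)$. Let $w_v=\prod_{j\in v}(1-b+tp(s_j))$ be its mean given the forest. On $\mathcal E$, $W_v$ lies between the two weights defined by $f^\pm$. So $|1-W_v|$ is dominated by independent, identically distributed variables whose moments of order at least 2 are $\lesssim\kappa_s$.

**Noise of the mutations.** Given the forest and the flags, $Z(b,t)$ is a Poisson sum with mean $\int y_s\sum_v(1-W_v)\,ds$. By Rosenthal's inequality and (3.4), it differs from this mean by $\tilde O(\sqrt M)$ in $L^q$.

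Given the forest, the variables $W_v-w_v$ at one age are independent and centred. Their sum has norm $\preceq(1+\bar R_s\kappa_s)^{1/2}$. By Minkowski's inequality and (3.4), we may replace $W_v$ by $w_v$.

**Noise of the tree.** The function $p$ depends on the subtrees, so we need a bound that is uniform in $p$. Let $w_v^0$ be the weight defined by $f_0$, and put
$$E_v(z)=\#\{j\in v:s_j>z\},\qquad V_v=\sum_{j\in v}h(s_j)\ge h(z)E_v(z).$$
Then $w_v=w_v^0\exp(-\int(f-f_0)'E_v)$. Expand the exponential, and centre each term with $p$ frozen. After summation over $v$, the term of order $k\ge1$ is at most
$$\int\prod_{i=1}^k\frac{\nu(z_i)}{h(z_i)}\,\Big|\sum_v(Y_v-\mathbb EY_v)\Big|\,dz_1\cdots dz_k,\qquad Y_v=\frac{\mathbf 1_{\{|v|\ge2\}}w_v^0}{k!}\prod_{i=1}^kh(z_i)E_v(z_i).$$
This bound does not involve $p$, and $0\le Y_v\le w_v^0(e^{V_v}-1)$. Lemma 3.1 for $f_0$ and $f_0-h$, with Rosenthal's inequality, bounds the $L^q$ norm of the sum by $\tilde O((1+\bar R_s\kappa_s)^{1/2})$. The term of order 0 satisfies the same bound. The series in $k$ converges by (3.5).

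With $p$ frozen, (3.3) is (3.1). So the mean of $(1-w_v)\mathbf 1_{\{|v|\ge2\}}$ is $e^su_b(s)-e^{-\gamma s}(b-tp(s))$. Multiply it by $y_sR_s$ and integrate. The ages beyond $s_2$ contribute $\tilde O(1)$. The same argument applies to $Z(\beta,0)$, which proves the first formula.

**The proportion $B$.** Given the forest, $nB$ is a sum of independent indicators with mean $\int p'(s)E(s)\,ds$. Here $E(s)$ is the number of external lineages at age $s$. Given $R_s$, it is binomial with parameters $R_s$ and $e^{-\gamma s}$. Replacing $E(s)$ by its mean causes an error $\tilde O(n^{1/2-\gamma})$ in $L^q$. The indicators cause an error $\tilde O(n^{(1-\gamma)/2})$. ∎

## 4. Rate of convergence of the estimator

**Proposition 4.1.** *With $Q_n$-probability tending to 1, uniformly in $\theta$, we have $|\hat\theta_n-\theta|\preceq\varepsilon^2+n^{-r}$.*

We work on $\mathcal E$ and on the events of Proposition 3.2 for the $L$ values of $\lambda$. The rest of this section is deterministic.

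Write $a=\tilde a$. The formula for $B$ gives $|a/a_0-1|\preceq\varepsilon$. Let $\delta$ denote the difference between a quantity for the true profile and for the reference profile with parameter $a$. For both profiles $\omega,p\lesssim ae^{\gamma s}$ and $\phi\lesssim ae^{-s}$ on $[0,s_2]$. Moreover
$$|\delta\omega|+|\delta p|\preceq a\varepsilon e^{(\gamma+\gamma/\alpha)s},\qquad|\delta\phi|\preceq a\varepsilon e^{-s/\alpha}. \tag{4.1}$$

Let $I$ be the contribution of $[0,s_1]$ to $\mathcal Z(b_*)$. For the reference profile, set
$$P(s)=\exp\Big(-\alpha\int_0^se^{\gamma z}u_{b_*}(z)^\gamma dz\Big),\qquad K=a\int_0^{s_1}e^{\gamma s}\big(P(s)-e^{-\alpha s}\big)ds+aP(s_1)\bar u(s_1)^{-\gamma}.$$

**Lemma 4.2.** *For both profiles, $b_*=\beta+t\mathcal A(a_0)+o(\beta)$. Also $K\asymp am^\gamma$, and*
$$\sum_\lambda c_\lambda\frac{\delta b_*-\delta I/K}t=\int_0^{s_1}\delta\phi+O(n^{-2}).$$

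*Proof.* Put $w=\lambda^\gamma$ and $t_1=t/\lambda$. On $[0,s_1]$, the function $U=u_{b_*}/\lambda$ solves
$$U(s)=\big(m^\gamma+w(e^{\gamma s_1}-1)\big)^{-1/\gamma}+t_1\int_s^{s_1}\phi+w\int_s^{s_1}e^{\gamma z}U(z)^\alpha dz .$$
Now let $w$ be complex, with $|w|\le n^{\gamma\eta/2}$. For $w=0$ the solution is $U_0(s)=1/m+t_1\int_s^{s_1}\phi$. It is non-increasing, and
$$|w|\int_0^{s_1}e^{\gamma z}U_0^\gamma\,dz\lesssim|w|\big(\vartheta^\gamma\log n+(e^{s_1}/m)^\gamma\big)\to0 .$$
So the equation is a contraction on $\{\sup|U/U_0-1|\le1/2\}$. Its solution is holomorphic in $w$, and $U=U_0(1+o(1))$. Evaluating the equation at $s=0$ gives the claim on $b_*$, since $\vartheta^\alpha$, $\beta^\alpha e^{\gamma s_1}$, $\vartheta e^{-s_1}$ and $\tilde O(\vartheta\varepsilon)$ are all $o(\beta)$.

It follows that $b_*/\lambda$, $I/\lambda$ and $wK$ extend holomorphically to the disc, and that $wK=am^\gamma(1+o(1))$ there. Hence
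$$\Psi(w)=\frac1{t_1}\Big(\frac{\delta b_*}\lambda-w\,\frac{\delta I/\lambda}{wK}\Big)$$
is holomorphic and bounded by a fixed power of $n$. Its value at 0 is $\int_0^{s_1}\delta\phi$. By Cauchy's estimates, its Taylor remainder of order $L$ on $[1,2^\gamma]$ is $O(n^{-2})$ if $L$ is large. The choice of the $c_\lambda$ ends the proof. ∎

**Lemma 4.3.** *We have $\delta I\preceq a\vartheta\varepsilon$ and*
$$\mathcal Z(b_*)-\mathcal Z^a(b_*^a)=\delta I+\tilde O(a\vartheta m^\gamma\varepsilon^2).$$
*If $|b-b_*|\preceq\vartheta\varepsilon$, then $\mathcal Z'(b)=K\big(1+\tilde O(\varepsilon m^{\gamma/\alpha})\big)$.*

*Proof.* On $[0,s_1]$, the differences $u_{b_*}-\bar u$ and $\delta u_{b_*}$ vanish at $s_1$. They solve linear equations whose coefficient has integral $o(1)$, with sources $t\phi$ and $t\,\delta\phi$. Therefore
$$|u_{b_*}-\bar u|\lesssim\vartheta e^{-s},\qquad|\delta u_{b_*}|\preceq\vartheta\varepsilon e^{-s/\alpha}.$$
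By (4.1), the integrand of $\delta I$ is $\preceq a\vartheta\varepsilon e^{(\gamma-1/\alpha)s}$. This is integrable, since $\gamma-1/\alpha=\gamma+\gamma/\alpha-1<0$.

On $[s_1,s_2]$ we have $\bar u\asymp(m+e^s)^{-1}$. The function $\varrho=u_{b_*}/\bar u-1$ vanishes at $s_1$ and solves
$$\varrho'=-e^{\gamma s}\bar u^\gamma\big((1+\varrho)^\alpha-(1+\varrho)\big)-t\phi/\bar u . \tag{4.2}$$
The first term is decreasing in $\varrho$ near 0. So $|\varrho|$ and $|\delta\varrho|$ are bounded by the integrals of their sources:
$$|\varrho|\preceq\vartheta,\qquad|\delta\varrho|\preceq\vartheta\varepsilon(m+e^s)^{\gamma/\alpha}.$$
The contribution of $[s_1,s_2]$ to the difference is therefore
$$\preceq a\vartheta\varepsilon\int_{s_1}^\infty e^{(\gamma-1/\alpha)s}ds\preceq a\vartheta\varepsilon m^{\gamma-1/\alpha}\le a\vartheta m^\gamma\varepsilon^2 .$$

For the derivative, we have
$$\mathcal Z'(b)=\int_0^{s_2}\omega\,(P_b-e^{-\alpha s})\,ds,\qquad P_b(s)=\exp\Big(-\alpha\int_0^se^{\gamma z}u_b^\gamma\,dz\Big).$$
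Let $\varepsilon'=\varepsilon m^{\gamma/\alpha}$, so that $\vartheta\varepsilon/\beta\lesssim\varepsilon'$. Up to a factor $1+\tilde O(\varepsilon')$, the function $u_b$ equals the reference solution on $[0,s_1]$. By (4.2), it equals $\bar u$ up to such a factor afterwards. The exponent in $P_b$ is $O(\log n)$. So, up to such a factor, $P_b$ equals $P$ on $[0,s_1]$ and $P(s_1)(\bar u/\bar u(s_1))^\alpha$ afterwards.

Replacing $\omega$ by $ae^{\gamma s}$ changes $\mathcal Z'(b)$ by $\tilde O(am^\gamma\varepsilon')$. So does dropping $e^{-\alpha s}$ beyond $s_1$, or extending the integral beyond $s_2$. We conclude with $\int_{s_1}^\infty e^{\gamma s}\bar u^\alpha=\bar u(s_1)$. ∎

*Proof of Proposition 4.1.* By (1.1), $\sqrt M/(nK)\preceq\vartheta n^{-r}$. Also $\delta I/K\preceq\vartheta\varepsilon m^{-\gamma}$. Apply Proposition 3.2 and Lemma 4.3 at two grid points on either side of $b_*-\delta I/K$. These points belong to $J$ by Lemma 4.2. Since $Z$ is monotone in $b$,
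$$\hat b_\lambda=b_*-\delta I/K+\tilde O\big(\vartheta(\varepsilon^2+n^{-r})\big).$$

Write $\approx$ for equality up to $\tilde O(a_0(\varepsilon^2+n^{-r}))$. By Lemma 4.2, (4.1) and $\mathcal A(a)=B$,
$$\Delta\approx\int_0^{s_1}\delta\phi\approx\int_0^{s_2}\phi-B .$$
Since $\Delta\preceq a\varepsilon$ and $\mathcal A'(a)=1+O(n^{-\gamma})$, we get
$$\mathcal A\big(a+(1-\gamma)\Delta\big)\approx(1-\gamma)\int_0^{s_2}\phi+\gamma B\approx\int_0^{s_2}\phi\,(1+\gamma x)\,ds .$$

Now $y_s=a_0e^{\gamma s}(1+x)^{-\gamma}(1+O(e^s/n))$, so the terms of first order in $x$ cancel:
$$\phi\,(1+\gamma x)=a_0e^{-s}(1-p)\big(1+O(x^2+e^s/n)\big).$$
We have $\int e^{-s}x^2\preceq\varepsilon^2$ and $\int e^{-s}|p-p^{a_0}|\preceq n^{-\gamma}\varepsilon\le\varepsilon^2$. Hence $\mathcal A(a+(1-\gamma)\Delta)\approx\mathcal A(a_0)$, which proves the claim. ∎

## 5. Sensitivity of the data to the mutation rate

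A change of $\theta$ can be imitated by changing the sizes of the old allelic classes. Their final sizes can then be restored, shortly before sampling, by modifying a few large births. This section makes that compensation precise. It does not use the notation of Sections 3 and 4.

### 5.1. Setting

Time now runs forward. A *class* consists of the individuals that carry exactly the same mutations. Each mutation founds a class, which is a child of the class in which it occurs. The state $X_\tau$ is the rooted tree of classes, together with their sizes $N_l\ge0$. Write
$$N=\sum_lN_l,\qquad p_l=N_l/N,\qquad y=y(N)=\theta g(N).$$
The state $x+k\mathbf e_l$ has $k$ more individuals in class $l$. The state $x^l$ results from a mutation in class $l$. The generator of $X$ is $\sum_lN_l(\mathcal B_l+y\mathcal M_l)$, where
$$\mathcal B_l\Phi(x)=\sum_k\pi_k\big(\Phi(x+k\mathbf e_l)-\Phi(x)\big),\qquad\mathcal M_l\Phi(x)=\Phi(x^l)-\Phi(x).$$

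**Proposition 5.1.** *Let $X$ start from any state with $\nu\asymp n^\eta$ individuals, and let $\nu e^T\asymp n$. Let $F$ be a function of the state that is invariant under renaming the classes, with $|F|\le1$ and $F=0$ when $N>2n$. Then*
$$|\partial_\theta\mathbb EF(X_T)|\preceq n^r .$$

Let $\Phi_\tau(x)=\mathbb E[F(X_T)\mid X_\tau=x]$, which vanishes when $N>2n$. Put
$$\mathcal S[\chi]=\mathbb E\int_0^T\sum_lyN_l\,\chi_l\,\mathcal M_l\Phi_\tau(X_\tau)\,d\tau .$$
Since the mutations are Poisson given the forest, $\theta\,\partial_\theta\mathbb EF=\mathcal S[1]$.

The martingale $\Phi_\tau(X_\tau)$ has expected quadratic variation at most 1. By the Cauchy–Schwarz inequality, for any coefficients $H$ and $\chi$,
$$\Big|\mathbb E\int\sum_{l,k}N_l\pi_kH_l(k)\big(\Phi_\tau(X_\tau+k\mathbf e_l)-\Phi_\tau(X_\tau)\big)d\tau+\mathcal S[\chi]\Big|^2\le\mathbb E\int\sum_lN_l\Big(\sum_k\pi_kH_l(k)^2+y\chi_l^2\Big)d\tau .$$
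We call the right-hand side the *cost* of the term on the left. A term is *negligible* if it is $\preceq n^r$. This holds if its cost is $\preceq n^{2r}$. By (1.1), each of $M$, $n^{1-2\gamma}$ and $n^\gamma$ is at most $n^{2r}$.

Set $\mu(\tau)=\nu e^\tau$, $\tau_*=T-\log m$ and $\tau_0=T-n^{-\eta}$. A class is *old* if it is born before $\tau_*$, and *young* otherwise. The initial classes are born at time 0.

**Lemma 5.2.** *The event $\{N(\tau)\ge\mu(\tau)/2\text{ for all }\tau\le T\}$ is overwhelming. For $\tau\le T$ and $0\le\kappa\le2\gamma/\alpha$,*
$$\mathbb E\sum_{l\text{ old}}N_l(\tau)^\kappa\preceq Mm^\kappa,\qquad\mathbb E\sum_lN_l(\tau)^{1-\gamma}\preceq\mu(\tau)^{1-\gamma},\qquad\mathbb E\sum_{l\text{ young}}N_l(\tau)\lesssim\mu(\tau)(m/n)^\gamma .$$

*Proof.* Apply Doob's inequality to the submartingale $\exp(-ze^{-\tau}N(\tau))$, with $z>0$ small. By (G1), the first event fails with probability at most $e^{-c\nu}$.

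By Jensen's inequality, classes are born at mean rate $\lesssim\mu(\tau')^{1-\gamma}$ at time $\tau'$. Such a class satisfies $\mathbb EN_l(\tau)^\kappa\le e^{\kappa(\tau-\tau')}$ for $\kappa\le1$. Integrate over $\tau'$, using $2\gamma/\alpha<1-\gamma$ for the first sum. The initial classes add at most $\nu e^{\kappa\tau}$. ∎

All integrands below vanish for $N>2n$ and are otherwise bounded by powers of $n$. So we may restrict them to $\mu/2\le N\le2n$, where $y\lesssim\mu^{-\gamma}$.

### 5.2. Changing the clock of a class

We first single out some large births. For $N\ge Cn^{3\eta}$, put $\sigma=(cNn^{-3\eta})^{1/\alpha}$, with $c$ small and $C$ large. Choose a probability $\rho_N$ on the integers of $[\sigma,2\sigma]$ such that, for all $k$,
$$|\rho_N(k+1)-\rho_N(k)|\lesssim\sigma^{-2},\qquad n^{3\eta}\rho_N(k)\le N\pi_k .$$
A triangular profile will do. For smaller $N$, let $\rho_N$ be the unit mass at 0.

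During $[\tau_0,T]$, let each old class $i$ *ring* and gain $k$ individuals at rate $n^{3\eta}\rho_{N_i}(k)$. For $k\ge1$, the rings are obtained by thinning the births of the class, so the law of $X$ is unchanged. The rings of each class form a Poisson process of rate $n^{3\eta}$.

**Lemma 5.3.** *Fix $L$. There is an adapted step function $d$ on $[\tau_0,T]$, bounded by a constant, with $d(\tau_0)=0$. It jumps only at the rings of a given class, by predictable amounts. With overwhelming probability,*
$$d(T)=1,\qquad\Big|\int_{\tau_0}^Td(\tau)(T-\tau)^jd\tau\Big|\le n^{-5}\quad(0\le j<L).$$

*Proof.* Use the variable $z=n^\eta(T-\tau)\in[0,1]$. If $d$ has jumps $v_a$ at the points $z_a$, we want $\sum v_az_a^j=\mathbf 1_{\{j=0\}}$ for $0\le j\le L$. We need this exactly for $j=0$ and up to $n^{-5}$ otherwise.

Cut $[0,1]$ into a fixed number of intervals, and fix $L+1$ distinct nodes inside each. On entering an interval, solve the Vandermonde system for the jumps at its nodes that would remove the current error. Make each jump at the first ring after its node, provided this ring comes within distance $n^{-\eta}$. If it does not, stop for ever. This happens with probability $O(e^{-n^\eta})$.

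Each completed interval makes the equation for $j=0$ exact and multiplies the error by $O(n^{-\eta})$. So $\lceil6/\eta\rceil$ intervals suffice. ∎

Take $L=\lceil6/\eta\rceil$. For an old class $i$ born at time $b_i$, let $c_i(\tau)=\min(\tau-b_i,1)$ on $[b_i,\tau_0]$. On $[\tau_0,T]$, let $c_i=1-d_i$, with $d_i$ given by Lemma 5.3. For a young class, let $c_i=0$. In all cases write $d_i=1-c_i$.

Let $\mathcal C_i$ be the commutator of $N_i\mathcal B_i$ with the generator. The operators $N_l\mathcal B_l$ commute with each other. A direct computation with the mutation part gives
$$\begin{aligned}\mathcal C_i\Phi(x)={}&N_i\sum_k\pi_k\Big[\big(y(N+k)-y(N)\big)\sum_lN_l\,\mathcal M_l\Phi(x+k\mathbf e_i)+\big(ky(N+k)+y(N)\big)\mathcal M_i\Phi(x+k\mathbf e_i)\Big]\\&-\gamma yN_i\mathcal M_i\Phi(x)+yN_i\mathcal B_i\Phi(x),\end{aligned} \tag{5.1}$$
where the sizes are those of $x$.

**Lemma 5.4.** *The term $\mathbb E\int_0^T\sum_ic_i\,\mathcal C_i\Phi_\tau(X_\tau)\,d\tau$ is negligible.*

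*Proof.* Apply Dynkin's formula to the bounded process $\sum_ic_i(\tau)N_i\mathcal B_i\Phi_\tau(X_\tau)$. It vanishes at time 0 and, with overwhelming probability, at time $T$. Up to $o(1)$, the term in the statement therefore equals
$$\mathbb E\int\sum_ic_i'\,N_i\mathcal B_i\Phi_\tau\,d\tau+\mathbb E\sum_{\text{rings}}\Delta c_i\,\big(N_i\mathcal B_i\Phi_\tau\big)(X_\tau).$$
The first part involves only the first unit of time of each old class. Its cost is $\preceq M$.

In the second part, the rings with $N_i<Cn^{3\eta}$ cost $\tilde O(1)$ per old class. For the others, put
$$f(k)=(N_i+k)\rho_{N_i}(k),\qquad h=\pi*f-\gamma f .$$
Then $\sum_jh(j)=0$. After compensation, these rings give a term with coefficient $H_i(j)=n^{3\eta}\Delta c_i\,h(j)/(N_i\pi_j)$.

We have $h(j)=0$ for $j<\sigma$. Since $\sum k\pi_k=1$ and $f$ is Lipschitz, $|h(j)|\lesssim N_i\sigma^{-2}$ for $j\le4\sigma$. For $j>4\sigma$ we have $|h(j)|\lesssim N_i\pi_j$. Hence
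$$\sum_jN_i\pi_jH_i(j)^2\preceq N_i\sigma^{\alpha-2}\preceq N_i^{2\gamma/\alpha}.$$
By Lemma 5.2, the total cost is $\preceq Mm^{2\gamma/\alpha}=n^{2r}$. ∎

### 5.3. Averaging the commutator

The first line of (5.1) inserts mutations exactly at birth times. To average it, we use the fact that the data do not show where a mutation lies on its edge.

Let the edge $v$ be alive on $[\tau_v,\tau_v')$, and let $l(v)$ be its current class. Let $A_v$ be an adapted process on this interval. It consists of an atom at $\tau_v$ and a compensated sum of jumps at the branchings of other individuals. Suppose that $\sum_v|dA_v|$ accumulates at mean rate at most $n^2$. Suppose also that $\sum_v(\Delta A_v)^2$, atoms included, accumulates at mean rate at most $Q$ at all times.

**Lemma 5.5.** *We have*
$$\Big|\mathbb E\sum_v\int\mathcal M_{l(v)}\Phi_\tau(X_\tau)\,dA_v(\tau)\Big|\preceq(n^\gamma Q)^{1/2}+1 .$$

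*Proof.* Let $D_vF$ be the change in $F(X_T)$ caused by one more mutation on $v$. Its conditional expectation at time $\tau$ is $\mathcal M_{l(v)}\Phi_\tau(X_\tau)$. So the expression equals $\mathbb E\sum_vD_vF\int dA_v$.

Discard the times $\tau>\tau_v'-n^{-3}$, whose contribution is $o(1)$. Then $\int dA_v=\int_{\tau_v}^{\tau_v'}H_v(z)\,dz$, where
$$H_v(z)=\int_{[\tau_v,z]}\frac{dA_v(\tau)}{\tau_v'-\tau}.$$

Condition on the whole forest. The mutations form a Poisson process of intensity $y$, for which $H_v$ is adapted. By the Mecke formula [16], our expression is the expectation of $F$ times the compensated integral of $H_v/y$. On $\{N(T)\le2n\}$ we have $1/y\lesssim n^\gamma$. The square of the expression is thus $\lesssim n^\gamma\,\mathbb E\sum_v\int H_v^2$.

The lifetime of $v$ is an independent exponential variable, cut off at $T$. So $A_v$ remains a martingale given $\tau_v'$, and
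$$\mathbb E\sum_v\int H_v^2\lesssim\mathbb E\sum_v\sum_\tau\frac{(\Delta A_v(\tau))^2}{\tau_v'-\tau}\mathbf 1_{\{\tau_v'-\tau\ge n^{-3}\}}\lesssim Q\int_0^T\Big(\log n+\frac1{(T-\tau)\vee n^{-3}}\Big)d\tau\preceq Q.\qquad∎$$

**Lemma 5.6.** *The term $\mathcal S\big[(c_l-\gamma\sum_ip_ic_i)_l\big]$ is negligible.*

*Proof.* Insert (5.1) in Lemma 5.4. The last term of (5.1) costs $\mathbb E\int y^2N\lesssim n^{1-2\gamma}$.

The first line of (5.1) is the compensator of a sum over branchings. When an individual of class $i$ is replaced by $k+1$ individuals, give each other individual $v$ the weight
$$c_i\Big[y(N+k)-y(N)+\mathbf 1_{\{v\in i\}}\frac{ky(N+k)+y(N)}{N_i+k}\Big].$$
Share the remaining weight of class $i$ equally among the $k+1$ offspring, as initial atoms. Each atom is $O(yk/(N_i+k))$. Let $A_v$ be the atom of $v$ plus the compensated sum of its later weights.

We have $|y(N+k)-y(N)|\lesssim yk/(N+k)$, and
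$$\sum_k\pi_k\Big(\frac k{N+k}\Big)^2\lesssim N^{-\alpha},\qquad\sum_kk\pi_k\frac k{N+k}\lesssim N^{-\gamma}. \tag{5.2}$$
So the squared weights accumulate at rate $\lesssim y^2\sum_lN_l^{1-\gamma}$. Lemma 5.2 gives $Q\preceq\max(n^{1-3\gamma},1)$. By Lemma 5.5, the compensated part is negligible.

It remains to compute the compensator. We use (5.2), $\sum(k+1)\pi_k=\alpha$ and $g(N+1)/g(N)=N/(N+\gamma)$. An individual of class $l$ receives weight at mean rate
$$y\Big(\alpha c_l-\gamma\sum_ip_ic_i+O(N_l^{-\gamma})\Big).$$
The error costs $\mathbb E\int y\sum_lN_l^{1-2\gamma}\preceq n^{1-2\gamma}$. Adding the term $-\gamma yN_i\mathcal M_i\Phi$ of (5.1) turns $\alpha c_l$ into $c_l$. ∎

### 5.4. Cancellation near the leaves

Since $c_l+d_l=1$, Lemma 5.6 reduces Proposition 5.1 to showing that $\mathcal S[(d_l-\gamma\sum_ip_id_i)_l]$ is negligible.

Let $\mathcal L$ be the set of old classes with $N_l(\tau_0)\ge n^\eta$. If $N(\tau_0)\notin[\mu(\tau_0)/2,2n]$, take $\mathcal L$ empty. So $N\gtrsim n$ and $y\lesssim n^{-\gamma}$ after $\tau_0$ whenever $\mathcal L$ is not empty.

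With overwhelming probability, $N_l\ge\frac23N_l(\tau_0)$ on $[\tau_0,T]$ for all $l\in\mathcal L$. To see this, follow one line of descent from each individual alive at $\tau_0$. Given the forest, these lines mutate independently, each with probability $O(n^{-\eta})$.

For $l\in\mathcal L$ and $\tau\ge\tau_0$, put
$$f_l(\tau)=(yN_l)(\tau_0)\,e^{(1-\gamma)(\tau-\tau_0)}\Big(d_l(\tau)-\gamma\sum_{i\in\mathcal L}p_i(\tau_0)d_i(\tau)\Big).$$

**Lemma 5.7.** *Up to a negligible term, $\mathcal S[(d_l-\gamma\sum_ip_id_i)_l]$ equals*
$$\mathcal R=\mathbb E\int_{\tau_0}^T\sum_{l\in\mathcal L}f_l\,\mathcal M_l\Phi_\tau(X_\tau)\,d\tau .$$

*Proof.* First we restrict $l$ and $i$ to $\mathcal L$, and the time to $[\tau_0,T]$. We use Jensen's inequality for the averages over $i$, and Lemma 5.2. The costs are:

- $O(M)$ for the times before $\tau_*+1$;
- $O(n^{1-\gamma}(m/n)^\gamma)=O(n^{2r})$ for the young classes;
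- $\tilde O(M)$ for the old classes outside $\mathcal L$ after $\tau_0$.

On $[\tau_*+1,\tau_0]$, the old classes have $d_l=0$.

Next let $\zeta_l=e^{\tau_0-\tau}N_l(\tau)/N_l(\tau_0)$, and define $\zeta$ in the same way from $N$. We may assume $\zeta\asymp1$ and $\zeta_l\gtrsim1$. We have
$$\frac{(yN_l)(\tau_0)\,e^{(1-\gamma)(\tau-\tau_0)}}{(yN_l)(\tau)}=\frac{\zeta^\gamma}{\zeta_l}\big(1+O(1/n)\big),\qquad\frac{p_i(\tau_0)}{p_i(\tau)}=\frac\zeta{\zeta_i}.$$
Put $\psi(z)=\min(z^2,|z|)$. By Jensen's inequality again, passing to $f_l$ costs at most a constant times
$$1+n^{-\gamma}\,\mathbb E\int_{\tau_0}^T\sum_{l\in\mathcal L}N_l(\tau_0)\big(\psi(\zeta_l-1)+\psi(\zeta-1)\big)\,d\tau .$$

The descendants of class $l$ form a sum of $N_l(\tau_0)$ independent variables with tail (G2). Truncate them at $N_l(\tau_0)$. The mutants among these descendants make up an expected fraction $O(n^{-\gamma})$. This gives
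$$\mathbb E[\psi(\zeta_l-1)\mid X_{\tau_0}]\lesssim N_l(\tau_0)^{-\gamma}+n^{-\gamma},$$
and the same holds for $\zeta$. By Lemma 5.2, the cost is $\preceq n^{1-2\gamma}$. ∎

**Lemma 5.8.** *The term $\mathcal R$ is negligible.*

*Proof.* By Lemma 5.3, (G4) and Taylor's formula, with overwhelming probability,
$$\sum_{l\in\mathcal L}\sum_j\Big|\int_{\tau_0}^Tf_l(\tau)q_j(T-\tau)\,d\tau\Big|\lesssim n^{-2}. \tag{5.3}$$

Consider a mutation $\omega$ that occurs after $\tau_0$ in a class $l\in\mathcal L$. Let $\chi_\omega$ be the value of $f_l/(yN_l)$ just before it. Set $\chi_\omega=0$ if $N>2n$ or $N_l<N_l(\tau_0)/2$ at that time. Then $\chi_\omega$ is bounded. Since $\sum_l|\int f_l|$ is small by (5.3),
$$\mathcal R=\mathbb E\Big[F(X_T)\sum_\omega\chi_\omega\Big]+o(1).$$

Let $|\omega|_\tau$ be the number of descendants of $\omega$ at time $\tau$. Enlarge the filtration by revealing the genealogical subtree of each $\omega$ at its birth. This changes neither the mutation rates nor the branching rates of the classes in $\mathcal L$.

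**Large subtrees.** Consider the sum of $\chi_\omega$ over the mutations with $|\omega|_T>n^\gamma$. On $\{N(T)\le2n\}$ its compensator is small, by (5.3). Its martingale part has variance $\lesssim n^{1-\gamma-\alpha\gamma}\le n^{1-2\gamma}$, by (G2). So this sum is negligible. From now on, we sum only over the mutations with $|\omega|_T\le n^\gamma$.

**A change of measure.** After the birth of $\omega$ in class $l$, multiply:

- the branching and mutation rates of class $l$ by $1+1/N_l$;
- all mutation rates outside the subtree of $\omega$ by $y(N+1-|\omega|_\tau)/y(N)$;
- the mutation rates inside this subtree by 0.

Let $V_\omega$ be the density process of this change of measure. Stop it when $V_\omega\ge2$ or $N_l<N_l(\tau_0)/2$, so that $V_\omega\le3$.

Under the new law, delete the subtree of $\omega$ and give one individual back to class $l$. The resulting process $X'$ is a copy of $X$ continued from the state just before $\omega$. It is independent of the subtree. Moreover $X_T=C_{l,j}X_T'$ with $j=|\omega|_T$. Here $C_{l,j}$ removes one individual from class $l$ and attaches to that class a child class of size $j$.

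Under the new law, the stopping is overwhelmingly unlikely. For $N_l$ this was shown above. The process $\log V_\omega$ has jumps $O(n^{-\eta})$. Its predictable quadratic variation and its drift are at most a constant times
$$n^{-\eta}\big(N_l(\tau_0)^{-1}+n^{-1-\gamma}n^{2\gamma}+n^{-\gamma}n^\gamma\big)\lesssim n^{-\eta}.$$
The exponential inequality for martingales with bounded jumps [14] then applies.

Compensating the sum over $\omega$ and using (5.3), we obtain
$$\mathbb E\Big[F(X_T)\sum_\omega\chi_\omega V_\omega(T)\Big]=\mathbb E\sum_{l\in\mathcal L}\sum_{j\le n^\gamma}F(C_{l,j}X_T)\int_{\tau_0}^Tf_l(\tau)q_j(T-\tau)\,d\tau+o(1)=o(1).$$
We used here that $F(C_{l,j}X_T)=0$ when $N(T)>2n$.

**The remainder.** It remains to bound the variance of the martingale $\sum_\omega\chi_\omega(V_\omega-1)$. Let $K_l$ be the sum of $|\chi_\omega|$ over the mutations in class $l$. The three changes of rates show that the variance is at most a constant times
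$$\mathbb E\sum_{l\in\mathcal L}\frac{K_l^2}{N_l(\tau_0)}+n^{-1-\gamma}\,\mathbb E\Big(\sum_\omega|\chi_\omega||\omega|_T\Big)^2+n^{-\gamma}\,\mathbb E\sum_\omega\chi_\omega^2|\omega|_T .$$
For the last term we used that the subtrees are disjoint.

The compensator of $K_l$ is $\lesssim n^{-\gamma}N_l(\tau_0)$. So the first term is $\preceq n^{1-2\gamma}+M$. The second is $\lesssim n^{-1-\gamma}(n^{2-2\gamma}+n)$, and the third is $\lesssim n^{1-2\gamma}$. All three are $\preceq n^{2r}$. ∎

Lemmas 5.6, 5.7 and 5.8 show that $(1-\gamma)\mathcal S[1]$ is negligible. This proves Proposition 5.1.

## 6. Proof of the main result

**Attainability for $\alpha<\sqrt2$.** Since $\eta$ can be taken arbitrarily small, Proposition 4.1 gives $r^*(\alpha)\ge\min(r,2\gamma/\alpha)$.

**Impossibility for $\alpha<\sqrt2$.** Let $\rho>r$, $\theta=\theta_-$ and $\theta'=\theta+3n^{-\rho}$. Let $D_n$ be the total variation distance between the laws of the data under $\theta$ and $\theta'$. We show that $D_n\to0$.

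A sample of size $n'\ge n$ contains one of size $n$, so $D_n\le D_{n'}$ for these two parameters. The data are obtained from the tree of classes by labelling the individuals at random. Average over $n'\in[n,2n]$ and use Proposition 2.1 to get
$$D_n\lesssim\int_0^\infty n^{-\gamma}e^{\gamma T}\sup_F\big|E_{T,\theta}F(X_T)-E_{T,\theta'}F(X_T)\big|\,dT,$$
where $F$ ranges over the functions allowed in Proposition 5.1.

The forest has at least two ancestors. So (G3) with $z=1-1/n$ gives $P_T(N(T)\le2n)\lesssim(ne^{-T})^{2\gamma}$. The integrand is therefore $\lesssim e^{-\gamma|T-\log n|}$. By dominated convergence, it suffices to show that the supremum tends to 0 when $T-\log n$ is fixed.

Let $\tau_1=\eta\log n$. By (G1), $N(\tau_1)/n^\eta$ lies in $[1/C,C]$ with probability close to 1 when $C$ is large. Condition on a forest up to time $\tau_1$ with this property. The mutations before $\tau_1$ form a Poisson process of total mass $\tilde O(1)$. Their laws under $\theta$ and $\theta'$ are thus at distance $\tilde O(n^{-\rho})$.

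Given the state at $\tau_1$, Proposition 5.1 bounds the remaining difference by $\tilde O(n^{r-\rho})$. Both bounds tend to 0 for small $\eta$. Hence $D_n\to0$, and every estimator satisfies
$$\mathbb P_\theta\big(|\hat\theta_n-\theta|>n^{-\rho}\big)+\mathbb P_{\theta'}\big(|\hat\theta_n-\theta'|>n^{-\rho}\big)\ge1-D_n\to1 .$$
So $r^*(\alpha)\le r$. This proves parts 1 and 2 of Theorem 1.1.

**The case $\alpha\ge\sqrt2$.** Given the tree, $S_n$ is Poisson with mean $\theta L_n$ and is sufficient for $\theta$. Since $L_n\sim c_1n^{2-\alpha}$ in probability, parameters at distance $o(n^{-(2-\alpha)/2})$ cannot be distinguished, even when the tree is observed. Conversely, $L_n-c_1n^{2-\alpha}=O_{\mathbb P}(n^{1-\alpha/2})$ by [15]. So Watterson's estimator attains this rate uniformly in $\theta$. This proves part 3.

Corollary 1.2 follows from the last two expressions for $r(\alpha)$ in Section 1.4. ∎
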